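\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage{hyperref}
\numberwithin{equation}{section}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\re}{Re}
\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathcal H}
\newcommand{\V}{\mathcal V}
\newcommand{\MM}{\mathcal M}
\newcommand{\Nt}{\widetilde N}
\newcommand{\eps}{\varepsilon}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{definition}[equation]{Definition}

\begin{document}

\title[The $L^p$ Neumann problem in shrinking domains]{The $L^p$ Neumann and Dirichlet problems for parabolic operators with transversally independent coefficients in shrinking domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
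In this paper, we solve the Neumann problem for $\partial_tu-\divg(A\nabla u)=0$ above any graph $x_{n+1}=\phi(x,t)$ that is Lipschitz in $x$ and nondecreasing in $t$. The motion may be arbitrarily fast, and even discontinuous. For real symmetric measurable $A=A(x)$ we bound the nontangential maximal function of $\nabla u$ in $L^p$ for all $1<p\le2$, with a weak type estimate at $p=1$ and with constants independent of the motion. This appears to be new even for the heat equation, where the theorems of Hofmann and Lewis require a half time derivative of $\phi$ to be small in BMO.

On the same domains we solve the $L^p$ Dirichlet problem, for large $p$, for every real measurable $A(x,t)$. This extends a theorem of Auscher, Egert and Nystr\"om from cylinders. We also prove Rellich estimates for Hermitian systems, and show that the monotonicity cannot be reversed.
\end{abstract}

\maketitle
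\tableofcontents

\section{Introduction}

In this paper, we study the Neumann and Dirichlet problems for
\begin{equation}\label{pde}
\LL u:=\partial_tu-\divg(A\nabla u)=0\quad\text{in }\Omega=\{(x,\lambda,t):\lambda>\phi(x,t)\}.
\end{equation}
Here $X=(x,\lambda)\in\R^n\times\R$, $n\ge1$, and $|\phi(x,t)-\phi(y,t)|\le M|x-y|$ for some $M\ge1$. We call $\Omega$ \emph{shrinking} if $\phi$ is nondecreasing in $t$, and \emph{expanding} if it is nonincreasing. The matrix $A$ is measurable, independent of the transversal variable $\lambda$, and elliptic:
\begin{equation}\label{ell}
A=A(x,t),\qquad A\xi\cdot\xi\ge\kappa|\xi|^2,\qquad |A|\le\kappa^{-1}.
\end{equation}

On cylinders, where $\phi$ does not depend on time, the theory is well developed. Brown \cite{Br1,Br2} solved the Neumann and Regularity problems for the heat equation, following the elliptic work of Jerison and Kenig \cite{JK2}. For symmetric $A(x)$ the $L^2$ theory is in \cite{CNS,Ny2,AEN1}. For all real matrices \eqref{ell}, the Dirichlet problem is solvable for large $p$ by Auscher, Egert and Nystr\"om \cite{AEN2}, and the Regularity problem in the dual range by Dindo\v s, Pipher and Ulmer \cite{DPU}. The Neumann problem needs more structure. Without symmetry it can fail for every $p$, already for elliptic equations \cite{Mo}. Time dependence, in turn, can destroy the $L^2$ theory of a symmetric operator \cite{Ny3}. For coefficients with small Carleson norm see \cite{DLP}.

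Much less is known when the boundary moves. For the heat equation, H\"older continuity of order $1/2$ in time is not enough to solve the Dirichlet problem \cite{KW}. Among such graphs, solvability for some $p$ is equivalent to the Lewis--Murray condition $D_t^{1/2}\phi\in{\rm BMO}$ \cite{LM,BHMN}. Hofmann and Lewis \cite{HL1} solved the three $L^2$ problems when this BMO norm is small, and showed that smallness cannot simply be dropped. Their $L^p$ Neumann theorem \cite{HL3} also assumes smallness, and it deteriorates as $p\to1$. Constant coefficient systems are treated in \cite{Ny1}, and Dirichlet--Regularity duality in \cite{Di}.

For measurable coefficients the obstacle is identified in \cite{DPU}: flattening the graph preserves \eqref{ell}, but adds the drift $\partial_t\phi\,\partial_\lambda u$ to the equation. Our point is that when this drift has the right sign, no bound on its size is needed.

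\subsection{Main Results and Methodology}

The definitions are given in Section \ref{S2}. Solutions start from zero at time $t=0$, and boundary norms are taken with respect to $dx\,dt$.

\begin{theorem}\label{TN}
Let $\Omega$ be shrinking and let $A=A(x)$ be real, symmetric and satisfy \eqref{ell}. For every $g\in L^2(\R^n\times(0,\infty))$ the Neumann problem with datum $g$ has a unique solution $u$, and
\[
\|\Nt(\nabla u)\|_p\le C_p\|g\|_p\quad(1<p\le2),\qquad
\|\Nt(\nabla u)\|_{1,\infty}\le C\|g\|_1 .
\]
The constants depend only on $n$, $\kappa$, $M$ and $p$.
\end{theorem}

\begin{theorem}\label{TD}
Let $\Omega$ be shrinking and let $A=A(x,t)$ be real and satisfy \eqref{ell}. There is $q=q(n,\kappa,M)>1$ such that for $f\in C_c^\infty(\R^n\times(0,\infty))$ the unique energy solution $v$ with trace $f$ satisfies
\[
\|N(v)\|_p\le C(n,\kappa,M,p)\|f\|_p,\qquad q'<p<\infty.
\]
If $A=A(x)$ is symmetric, then one can take $q>2$, so that $p=2$ is included.
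\end{theorem}

As usual, the solution operators extend to $L^p$ by density. To our knowledge, Theorem \ref{TN} is the first solvability result for the $L^p$ Neumann problem on a scale invariant class of moving Lipschitz domains with no smallness hypothesis. A dilation of time preserves our hypotheses. Hence both theorems hold for $\partial_t-a\divg A\nabla$ uniformly in $a>0$. Proposition \ref{sharp} shows that this uniformity in Theorem \ref{TD} characterizes shrinking domains, and that Theorem \ref{TN} fails above the expanding graph $\lambda=-t$.

The Rellich estimates behind Theorem \ref{TN} need no maximum principle, and they allow monotone time dependence in the coefficients. The space $\V$ below has $3/4$ of a time derivative on $u$ and $1/4$ on $\nabla u$.

\begin{theorem}\label{TS}
Let $A(x,t)$ be a Hermitian matrix on $\mathbb C^{m(n+1)}$ with $\kappa\le A\le\kappa^{-1}$, nonincreasing in $t$. For $\eps>0$ consider the system $\LL u+\eps u=0$, and put
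\[
E(u)=\sup_{h>0}\Big(\frac1h\iint_{0<\lambda-\phi<h}|\nabla u|^2\Big)^{1/2}.
\]
\begin{itemize}
\item[(i)] If $\Omega$ is shrinking and $g\in L^2$, the Neumann problem has a unique solution $u\in\V(\Omega)$, and $\|u\|_\V+E(u)\le C\|g\|_2$.
\item[(ii)] Let $\Omega$ be expanding, $F\in\V(\R^{n+2})$, $f=\Tr F$ and $\nabla_xf\in L^2$. There is a unique $u\in\V(\R^{n+2})$ that solves the system in $\Omega$ and equals $F$ off $\Omega$, and $\|u\|_\V+E(u)\le C(\|\nabla_xf\|_2+\|F\|_\V)$.
\end{itemize}
The constant $C$ depends only on $\kappa$.
\end{theorem}

Part (ii) is a Regularity estimate in which $\|F\|_\V$ plays the role of the half time derivative of $f$. We do not obtain nontangential bounds in Theorem \ref{TS}. Nor do we treat general Lewis--Murray graphs, or the Neumann problem for $p>2$.

The proofs rest on three observations.
\begin{enumerate}
\item In a shrinking domain the whole past of a point stays in the domain. The causal derivative $\partial_t^{1/2}u$ is therefore defined, and it is a coercive multiplier.
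\item A barrier for the equation without drift that increases in $\lambda$ is a supersolution for the adjoint equation with drift. The main theorem of \cite{DPU} controls such a barrier.
\item At most scales a monotone boundary is either very slow or very fast. The remaining scales satisfy a Carleson packing condition with an absolute constant.
\end{enumerate}

Several ingredients have earlier sources. Half time derivatives as Rellich multipliers on cylinders go back to Brown \cite{Br1}. Changing the test function to reveal coercivity is central in \cite{AEN1}. Monotone domains were used for maximal regularity by Gianazza and Savar\'e \cite{GS,Sa}. For $p<2$ we replace the Calder\'on--Zygmund decomposition by an obstacle problem, a device that we recall from the work of Ouyang, Spector and Stockdale on Riesz transforms \cite{OSS}.

\section{Formulation of the boundary value problems}\label{S2}

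\subsection{Monotone domains}

Let $\delta(X,t)=\lambda-\phi(x,t)$, $\Omega_t=\{X:\delta(X,t)>0\}$ and $u^h(x,\lambda,t)=u(x,\lambda+h,t)$. Let $W=\{u:u,\nabla u\in L^2(\Omega)\}$, where $\nabla=\nabla_X$. The trace $\Tr u(x,t)=u(x,\phi(x,t),t)$ of $u\in W$ exists on almost every vertical line, and
\begin{equation}\label{trace}
\|\Tr u\|_2^2=-2\re\langle u,\partial_\lambda u\rangle .
\end{equation}
Here $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(\Omega)$.

Unless we say otherwise, $\Omega$ is shrinking. Changing $\phi$ at countably many times, we make it right continuous in $t$, so that $\Omega$ is open. For each $X$ the set $\{t:(X,t)\in\Omega\}$ is an interval $(-\infty,T(X))$.

\subsection{Causal fractional derivatives}

This subsection also applies with $\R^{n+2}$ in place of $\Omega$. The delays $S_\tau u(X,t)=u(X,t-\tau)$, $\tau\ge0$, form a contraction semigroup on $L^2(\Omega)$ and on $W$. Fix $\eps>0$ and let $D=\eps+\partial_t$, so that $-D$ generates $e^{-\eps\tau}S_\tau$. The operators
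\[
D^{-\beta}=\frac1{\Gamma(\beta)}\int_0^\infty\tau^{\beta-1}e^{-\eps\tau}S_\tau\,d\tau
\]
have norm at most $\eps^{-\beta}$. They commute with $\nabla$, with $u\mapsto u^h$ for $h>0$, and with restriction from $\R^{n+2}$ to $\Omega$. Consequently $\Dom D^\beta$ consists of the restrictions of functions in $L^2(\R^{n+1};H^\beta(\R))$. Extending $D^\beta u$ by zero produces an extension $\tilde u$ of $u$ with
\begin{equation}\label{ext}
\|(\eps+\partial_t)^\beta\tilde u\|_{L^2(\R^{n+2})}=\|D^\beta u\|.
\end{equation}

We use a theorem of Kato \cite{Ka}. If $D$ is maximal accretive in a Hilbert space, then $\Dom D^{1/4}=\Dom D^{*1/4}$ and, with absolute constants,
\[
\|D^{*1/4}G\|^2\approx\|D^{1/4}G\|^2\approx\re\langle D^{1/4}G,D^{*1/4}G\rangle .
\]
Let $A$ be as in Theorem \ref{TS}. Since $A$ is nonincreasing in $t$, the delays are also contractions for the inner product $\langle F,G\rangle_A=\langle AF,G\rangle$. Kato's theorem for this inner product gives, for $F\in\Dom D^{1/4}$ and $G\in\Dom D^{1/2}$,
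\begin{equation}\label{kato}
\begin{split}
|\langle F,D^{1/2}G\rangle_A|&\lesssim\|D^{1/4}F\|\,\|D^{1/4}G\|,\\
\re\langle G,D^{1/2}G\rangle_A&\gtrsim\|D^{1/4}G\|^2 .
\end{split}
\end{equation}
The same holds without $A$. We also set
\begin{equation}\label{pair}
[u,\varphi]=\langle D^{3/4}u,D^{*1/4}\varphi\rangle,\qquad |[u,\varphi]|\lesssim\|D^{3/4}u\|\,\|D^{1/4}\varphi\| .
\end{equation}
If $u\in\Dom D$, then $[u,\varphi]=\langle Du,\varphi\rangle$.

Let $\V=\V(\Omega)$ be the Hilbert space of $u\in W$ with
\[
\|u\|_\V^2=\|D^{3/4}u\|^2+\|D^{1/4}\nabla u\|^2<\infty .
\]
As a set it does not depend on $\eps$. The approximations $J_j=j(j+D)^{-1}$ show that $D^{-1}W$ is dense in $\V$.

\subsection{Energy solutions and the Neumann problem}

An \emph{energy solution} is a weak solution $v$ of \eqref{pde} that vanishes for $t<0$ and has $v,\nabla v\in L^2(\Omega\cap\{t<T\})$ for every $T$.

\begin{definition}\label{defN}
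A function $u\in\V$ solves the Neumann problem for $\LL+\eps$ with datum $g\in L^2$ if
\begin{equation}\label{weak}
[u,\varphi]+\langle\nabla u,\nabla\varphi\rangle_A=\int g\,\overline{\Tr\varphi}\,dx\,dt
\qquad\text{for all }\varphi\in W\cap\Dom D^{1/4}.
\end{equation}
If $g$ vanishes for $t<0$, we say that $u$ solves the Neumann problem for $\LL$ if, for every $\eps>0$, the function $e^{-\eps t}u$ solves \eqref{weak} with datum $e^{-\eps t}g$.
\end{definition}

For smooth $A$, $\phi$ and $u$ this says that $\LL u=0$ and $A\nabla u\cdot(\nabla_x\phi,-1)=g$. It is the usual conormal condition, with the area element absorbed in $g$. In Theorem \ref{TS}(ii), the system is understood as \eqref{weak} on $\R^{n+2}$, with right-hand side zero and with $\varphi$ vanishing off $\Omega$.

\subsection{Nontangential maximal functions}

Since $\phi$ may jump, we take cones in time slices: $\Gamma(x,t)=\{Y=(y,\sigma):|y-x|<\delta(Y,t)\}$. With $c_0=1/(4+4M)$, let
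\begin{align*}
N(v)(x,t)&=\sup_{Y\in\Gamma(x,t)}|v(Y,t)|,\\
\Nt(F)(x,t)&=\sup_{Y\in\Gamma(x,t)}\Big(\fint_{B(Y,c_0\delta(Y,t))}|F(Z,t)|^2dZ\Big)^{1/2}.
\end{align*}
We write $\Nt_\rho$ when the supremum is restricted to $\delta(Y,t)\ge\rho$. On a ${\rm Lip}(1,1/2)$ graph, the $L^p$ norms of $N(v)$ and $\Nt(\nabla v)$, $p>1$, control those of the usual space-time versions. Indeed, for solutions the latter can be computed with $L^1$ averages.

We write $\MM$ for the uncentered parabolic maximal operator on $\R^n\times\R$ and $\MM_x$ for the maximal operator in $x$. A cube $Q\subset\R^n\times\R$ of radius $r$ is a set $\{|y-y_Q|_\infty<r,\ |s-s_Q|<r^2\}$, and $KQ$ is the concentric cube of radius $Kr$.

For real equations we freely use the estimates of Caccioppoli, Moser and Harnack, boundary H\"older continuity, and Aronson's Gaussian bounds \cite{Ar}. If $z$ is a solution, so is $\partial_\lambda z$. If $A=A(x)$ is symmetric, then $\partial_tz$ is a solution too. Testing with cutoffs of $z$ and $\partial_tz$ then gives, for a ball $B$ of radius $r$,
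\begin{equation}\label{dt}
\|\partial_tz\|_{L^2(B\times(t-r^2,t))}\lesssim r^{-2}\|z\|_{L^2(2B\times(t-4r^2,t))}.
\end{equation}

\section{Solvability of the Neumann problem: reduction to four key bounds}\label{S3}

\subsection{The list of required estimates}

Let $A$, $g$ and $u$ be as in Theorem \ref{TN}. Section \ref{S4} shows that $u$ exists, is unique and is an energy solution. We need the following bounds.
\begin{itemize}
\item[1)] $\|\nabla_x\Tr u\|_2+\sup_{h>0}h^{-1}\|\Tr(u^h-u)\|_2\lesssim\|g\|_2$ (Section \ref{S4}).
\item[2)] $\iint_\Omega\delta\,|\partial_tu|^2\lesssim\|g\|_2^2$ (Section \ref{S4}).
\item[3)] $\|N(v)\|_2\lesssim\|\Tr v\|_2$ for every energy solution $v$ (Sections \ref{S5} and \ref{S6}).
\item[4)] Let $0\le g\in L^1\cap L^2$ and $\alpha,\eta>0$. There is $\mu$ with $0\le\mu\le\alpha$ and $\|\mu\|_1\le\|g\|_1$ such that the solution $w$ with datum $g-\mu$ satisfies
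$|\{\Nt_{\eta/\alpha}(\nabla w)>C\alpha\}|\lesssim\|g\|_1/\alpha$ (Section \ref{S7}).
\end{itemize}

\subsection{Proof of Theorem \ref{TN} modulo these bounds}

The difference quotients $(u^h-u)/h$ are energy solutions and converge pointwise to $\partial_\lambda u$. By 1), 3) and Fatou's lemma,
\begin{equation}\label{Nl}
\|N(\partial_\lambda u)\|_2\lesssim\|g\|_2 .
\end{equation}

For almost every $t$ we have $\divg A\nabla u=\partial_tu$ in $\Omega_t$. Let $Y\in\Gamma(x,t)$, $h=\delta(Y,t)$ and $B=B(Y,c_0h)$. Then $h/2\le\delta\le3h/2$ on $2B$. Subtract the solution in $H^1_0(2B)$ with the same right-hand side, and apply the estimates of Caccioppoli and Moser to the remainder. This gives, for any constant $c$,
\begin{equation}\label{cacc}
\Big(\fint_B|\nabla u|^2\Big)^{1/2}\lesssim\frac1h\fint_{2B}|u-c|+h\Big(\fint_{2B}|\partial_tu|^2\Big)^{1/2}.
\end{equation}
Let $f=\Tr u$ and let $c$ be the mean of $f(\cdot,t)$ on $B(x,2h)$. For $Z=(z,\sigma)\in2B$,
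\[
|u(Z,t)-c|\le2hN(\partial_\lambda u)(z,t)+|f(z,t)-c| .
\]
By Poincar\'e's inequality,
\[
\Nt(\nabla u)(x,t)\lesssim\MM_x\big(N(\partial_\lambda u)+|\nabla_xf|\big)(x,t)
+\Big(\int_{|z-x|<3\delta}|\partial_tu|^2\delta^{1-n}dZ\Big)^{1/2}.
\]
The squared $L^2$ norm of the last term is a multiple of $\iint\delta|\partial_tu|^2$. So \eqref{Nl}, 1) and 2) prove the case $p=2$.

Now let $g$, $\mu$ and $w$ be as in 4). The function $u-w$ has datum $\mu$, and $\|\mu\|_2^2\le\alpha\|g\|_1$. The case $p=2$ and Chebyshev's inequality give
\[
|\{\Nt_{\eta/\alpha}(\nabla u)>(C+1)\alpha\}|\lesssim\|g\|_1/\alpha .
\]
Let $\eta\to0$, and split a general $g$ into its positive and negative parts. This proves the weak type estimate. The range $1<p<2$ follows by Marcinkiewicz interpolation. \qed

\section{Rellich estimates}\label{S4}

\subsection{The Neumann problem: proof of Theorem \ref{TS}(i)}

For $u\in\V$ and $v\in D^{-1}W$ put
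\[
\mathcal B(u,v)=[u,D^{1/2}v]+\langle\nabla u,D^{1/2}\nabla v\rangle_A .
\]
By \eqref{kato} and \eqref{pair}, $\mathcal B$ extends to a bounded form on $\V$. If $u\in D^{-1}W$ and $G=D^{1/2}u$, then $[u,D^{1/2}u]=\langle D^{1/2}G,G\rangle$. So \eqref{kato} gives $\re\mathcal B(u,u)\gtrsim\|u\|_\V^2$. By \eqref{trace} and \eqref{kato},
\[
\|\Tr D^{1/2}v\|_2^2=-2\re\langle D^{1/2}v,D^{1/2}\partial_\lambda v\rangle\lesssim\|D^{3/4}v\|\,\|D^{1/4}\partial_\lambda v\|\le\|v\|_\V^2 .
\]
The Lax--Milgram lemma yields a unique $u\in\V$ with
\[
\mathcal B(u,v)=\int g\,\overline{\Tr D^{1/2}v}\qquad\text{for all }v\in D^{-1}W,
\]
and $\|u\|_\V\lesssim\|g\|_2$. Taking $v=D^{-1/2}J_j\varphi$ and letting $j\to\infty$ gives \eqref{weak}. Conversely, \eqref{weak} with $\varphi=D^{1/2}v$ gives the last identity. So the solution is unique.

Next we test \eqref{weak} with $\varphi=u-u^h=-\int_0^h(\partial_\lambda u)^\sigma d\sigma$. Let $e_h=\iint_{0<\delta<h}|\nabla u|^2$. Then
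\begin{equation}\label{diffq}
\|D^{1/4}\varphi\|\le h\|u\|_\V,\qquad\|\Tr\varphi\|_2^2\le he_h .
\end{equation}
Since $A$ is Hermitian and independent of $\lambda$,
\[
2\re\langle\nabla u,\nabla\varphi\rangle_A=\|\nabla u\|_A^2-\|\nabla u^h\|_A^2+\|\nabla\varphi\|_A^2\ge\kappa e_h .
\]
Hence $e_h\lesssim h\|u\|_\V^2+\|g\|_2(he_h)^{1/2}$, which gives $E(u)\lesssim\|g\|_2$. \qed

\subsection{The Regularity problem: proof of Theorem \ref{TS}(ii)}

We work on $\R^{n+2}$. As $\Omega$ is expanding, the functions that vanish off $\Omega$ form a subspace invariant under the delays. We apply the Lax--Milgram lemma to $\mathcal B$ on this subspace of $\V$, with right-hand side $-\mathcal B(F,\cdot)$. As above, this gives $u-F$, its uniqueness, and $\|u\|_\V\lesssim\|F\|_\V$.

We test with $\varphi=-\int_0^h(1_\Omega\partial_\lambda u)^{-\sigma}d\sigma$. This function is $0$ off $\Omega$, is $f-u$ for $0<\delta<h$, and is $u^{-h}-u$ for $\delta>h$. Indicators of half-lines are uniformly bounded multipliers on $\dot H^{1/4}(\R)$, so $\|D^{1/4}\varphi\|\lesssim h\|u\|_\V$. With norms taken over $\Omega$,
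\[
\|\nabla\varphi\|_A^2=\|\nabla(u+\varphi)\|_A^2-\|\nabla u\|_A^2+2\re[u,\varphi]\lesssim h\|\nabla_xf\|_2^2+h\|u\|_\V^2 .
\]
Since $\nabla u=\nabla f-\nabla\varphi$ for $0<\delta<h$, the bound for $E(u)$ follows. \qed

\subsection{The bounds 1) and 2)}

A bounded Lipschitz real function $\chi(t)$ is a multiplier on $\V$ and on $\Dom D^{1/4}$. By density,
\[
[\chi u,\varphi]=[u,\chi\varphi]+\langle\chi'u,\varphi\rangle .
\]
Let $g$ vanish for $t<0$ and let $u_\eps$ solve \eqref{weak} with datum $e^{-\eps t}g$. Test with $\chi^2u_\eps$, where $\chi$ is nonincreasing, positive for $t<0$ and zero for $t\ge0$. Since $\re[u_\eps,\chi^2u_\eps]\ge\eps\|\chi u_\eps\|^2$, we get $u_\eps=0$ for $t<0$.

For $\eps'>\eps$, the choice $\chi=e^{-(\eps'-\eps)t_+}$ and uniqueness give $u_{\eps'}=\chi u_\eps$. So $u=e^{\eps t}u_\eps$ does not depend on $\eps$. It is the unique solution in Definition \ref{defN}, and it is an energy solution. Taking $\eps=1/T$, and then letting $\eps\to0$, we obtain
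\begin{equation}\label{Eu}
\|u\|_{L^2(\Omega\cap\{t<T\})}\lesssim T^{3/4}\|g\|_2,\qquad E(u)\lesssim\|g\|_2 .
\end{equation}

The functions $h^{-1}\int_0^h\Tr u^\sigma d\sigma$ tend to $\Tr u$ as $h\to0$. Their $x$-gradients have $L^2$ norm at most $(1+M)E(u)$. Together with the second inequality in \eqref{diffq}, this proves 1).

For 2), let $\omega(\tau)=\|u-S_\tau u\|^2$. We have $|1-e^{-\tau z}|\le\min(2,\tau|z|)$ for $\re z>0$. So \eqref{ext} and Plancherel's theorem give
\[
\int_0^\infty\|e^{-\eps t}(u-S_\tau u)\|^2\tau^{-5/2}d\tau\lesssim\|D^{3/4}u_\eps\|^2\lesssim\|g\|_2^2 .
\]
Letting $\eps\to0$, we get $\int_0^\infty\omega(\tau)\tau^{-5/2}d\tau\lesssim\|g\|_2^2$.

Because $\Omega$ is shrinking, $\{\delta>r\}$ is covered by backward cylinders of radius $cr$ whose doubles lie in $\Omega$ and have bounded overlap. By \eqref{dt}, $\iint_{\delta>r}|\partial_tz|^2\lesssim r^{-4}\|z\|^2$ for every solution $z$. We apply this to $z=u-S_\tau u$ in the identity
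\[
\partial_tu=\fint_{r^2}^{2r^2}\partial_t(u-S_\tau u)\,d\tau+r^{-2}S_{r^2}(u-S_{r^2}u).
\]
The result is
\[
\iint_{\delta>r}|\partial_tu|^2\lesssim r^{-4}\Big(\fint_{r^2}^{2r^2}\omega(\tau)\,d\tau+\omega(r^2)\Big).
\]
Integration over $0<r<\infty$ proves 2). \qed

\section{Nontangential maximal function estimates}\label{S5}

In this section we prove Theorem \ref{TD} and the bound 3), using Lemma \ref{LC} from the next section. Until subsection \ref{s53} we assume that $\phi$ is also Lipschitz in $t$. No constant will depend on $\|\partial_t\phi\|_\infty$.

We quote two results for real elliptic matrices independent of the vertical variable. In both, $U$ is the energy solution with boundary datum $\zeta\in C_c^\infty$, and $\Nt$ is the usual maximal function. The exponent and the constant depend only on dimension, ellipticity and the Lipschitz constant.
\begin{itemize}
\item[(R1)] For a parabolic equation in the half-space, there is $q>1$ with $\|\Nt(\nabla U)\|_q\lesssim\|\nabla\zeta\|_q+\|D_t^{1/2}\zeta\|_q$ \cite{DPU}.
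\item[(R2)] For a symmetric elliptic equation above a Lipschitz graph, there is $q>2$ with $\|\Nt(\nabla U)\|_q\lesssim\|\nabla\zeta\|_q$ \cite{JK1,KP,HKMP}.
\end{itemize}
Since $\partial_\lambda U$ is a solution, Moser's estimate gives $|U-\zeta|\lesssim\sigma\Nt(\nabla U)$ at height $\sigma$ above a boundary point. We use (R1) only for this quotient, with $\zeta\ge0$ and away from the support of $\zeta$. In that case the bound also follows from \cite{AEN2} and the boundary comparison principle.

\subsection{The local estimate}

\begin{lemma}\label{Lloc}
Let $Q$ have radius $r$. Let $w$ solve $\LL^*w=0$ in the layer $\{(y,s)\in4Q,\ 0<\delta<r\}$ and be continuous on its closure. Suppose that $0\le w\le1$ and that $w=0$ where $\delta=0$. Put
\[
w^*(y,s)=\sup_{0<\sigma<r}\sigma^{-1}w(y,\phi(y,s)+\sigma,s).
\]
Then $(\fint_Q(w^*)^q)^{1/q}\lesssim1/r$ for some $q=q(n,\kappa,M)>1$. If $A=A(x)$ is symmetric, this holds with some $q>2$.
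\end{lemma}

\begin{proof}
We may assume that $r=1$ and that $Q$ is centered at the origin.

\emph{The general case.} In the variables $(y,\sigma,s)$, where $\sigma=\delta$, the equation becomes
\[
\LL_0^*w+\partial_s\phi\,\partial_\sigma w=0,\qquad\LL_0^*=-\partial_s-\divg(B(y,s)\nabla\,\cdot\,).
\]
The matrix $B$ is elliptic with constants depending on $\kappa$ and $M$.

For $0<\eta<1$ let $V_\eta$ solve $\LL_0^*V_\eta=0$ in $3Q\times(0,1)$, with values $\min(\sigma/\eta,1)$ on the adjoint parabolic boundary. The maximum principle on $3Q\times(0,1-h)$ gives $V_\eta^h\ge V_\eta$. Thus $\partial_\sigma V_\eta\ge0$. As $\partial_s\phi\ge0$, the function $V_\eta$ is a supersolution of the equation with drift. Therefore $w\le V_\eta+\sup_{\sigma\le\eta}w$.

Choose $0\le\zeta\in C_c^\infty$ with $\zeta=0$ on $\frac32Q$ and $\zeta=1$ on $5Q\setminus2Q$. Let $U\ge0$ solve $\LL_0^*U=0$ in the half-space with datum $\zeta$. By boundary H\"older continuity there is $\sigma_0\approx1$ such that $U\ge1/2$ on $\partial(3Q)\times[0,\sigma_0]$ and at the point $(0,\sigma_0,16)$. By Harnack's inequality, $U\gtrsim1$ on $\overline{3Q}\times[\sigma_0,1]$. Hence $V_\eta\lesssim U$. Letting $\eta\to0$ gives $w\lesssim U$. Now apply (R1) with time reversed.

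\emph{The symmetric case.} Fix $|s|<1$. We add a variable $z\in\R$ and set $L=-\divg A\nabla-\partial_z^2$ and
\[
P=\{(Y,z):|y|_\infty<3,\ |z|<3,\ 0<\delta(Y,s)<1\}.
\]
Since $\Omega_{s'}\subset\Omega_s$ for $s'>s$, the zero extension of $w$ is an adjoint subsolution on $P\times(s,s+1)$, bounded by $1$. Consequently
\[
\tilde w=(s+1-s')w(Y,s')+z^2/2\quad\text{satisfies}\quad(-\partial_{s'}+L)\tilde w\le w-1\le0 .
\]

Let $LU=0$ in $\Omega_s\times\R$ with datum $K\zeta_0(y,z)+\zeta_1(y,z)z^2/2$. Here $\zeta_0,\zeta_1\ge0$ are in $C_c^\infty$, $\zeta_1=1$ on $[-3,3]^{n+1}$, $\zeta_0=0$ on $[-1,1]^{n+1}$, and $\zeta_0=1$ on $[-5,5]^{n+1}\setminus[-2,2]^{n+1}$. As before, for $K=K(n,\kappa,M)$ large we have $U\ge6$ on the top and sides of $P$. On the bottom, $U\ge z^2/2$. Since $L(z^2/2)\le0$, it follows that $U\ge z^2/2$ throughout $P$.

So $\tilde w\le U$ on the adjoint parabolic boundary, and hence everywhere. At $s'=s$ this reads $w(Y,s)\le U(Y,z)-z^2/2$. For $|y|_\infty<1$ and $|z|<1$ we get $w^*(y,s)\lesssim\Nt(\nabla U)(y,z)$. Apply (R2) and integrate in $s$.
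\end{proof}

\subsection{Bounds for the parabolic measure}

Let $\omega^{X,t}$ be the parabolic measure, viewed on $\R^n\times\R$, and let $G$ be the Green function. For their standard properties see \cite{HL2,Di}.

\begin{proposition}\label{Pmax}
Let $q$ be as in Lemma \ref{Lloc}. Then $\omega^{X,t}\ll dy\,ds$. For $f\ge0$ and $q'<p<\infty$, the function $v(X,t)=\int f\,d\omega^{X,t}$ satisfies $\|N(v)\|_p\lesssim\|f\|_p$.
\end{proposition}

\begin{proof}
Fix $(x,t)$ and $X_0=(x_0,\lambda_0)\in\Gamma(x,t)$. Put $h=\delta(X_0,t)$, $\omega=\omega^{X_0,t}$ and $w(Y,s)=G(X_0,t;Y,s)$. For $r\in2^{\mathbb Z}$ let
\[
d_r=\delta(X_0,t-r^2)\ge h,\qquad m_r=\phi(x,t)-\phi(x,t-r^2).
\]
Since $|x-x_0|<h$, we have $|d_r-h-m_r|\le2Mh$. Hence $d_r\approx\max(h,m_r)$.

Cover the slab $18r^2\le t-s\le72r^2$, with bounded overlap, by a family $\mathcal Q_r$ of cubes of radius $r$ centered in it. Let $Q\in\mathcal Q_r$, and let $(Y,s)$ lie in the layer of Lemma \ref{Lloc}. Then $2r^2\le t-s\le88r^2$. We bound $w(Y,s)$ in two ways.

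First, by monotonicity the height of $Y$ is less than $\phi(x_0,t-r^2)+M|y-x_0|+r$. So $|Y-X_0|+r\gtrsim d_r+|y-x_0|$, and the Gaussian bound gives
\[
w(Y,s)\lesssim r^{-n-1}e^{-c(d_r+|y-x_0|)/r}.
\]
Second, the zero extension of $G(\cdot,\cdot\,;Y,s)$ is a subsolution in the cylinder $\Omega_{t-r^2}\times(t-r^2,t]$. It vanishes on the lateral boundary and is $O(r^{-n-1})$. Boundary H\"older decay gives $w(Y,s)\lesssim r^{-n-1}(d_r/r)^{2\beta}$ for some $\beta>0$.

Take the geometric mean and use $|x-x_0|\le d_r$. With $\gamma(\rho)=\min(\rho,1/\rho)^\beta$, we obtain
\begin{equation}\label{wbd}
w(Y,s)\lesssim r^{-n-1}\gamma(d_r/r)\,e^{-c|y_Q-x|/r}.
\end{equation}

For $\zeta\in C_c^\infty(\R^{n+2})$ supported away from the pole,
\[
\int\Tr\zeta\,d\omega=-\iint_\Omega(A\nabla\zeta\cdot\nabla w+w\,\partial_s\zeta).
\]
Let $Q'$ be a small cube about a point of $Q$, with radius $\rho$ such that $\rho\|\partial_t\phi\|_\infty\le1$. The graph over $Q'$ lies in a parabolic ball of radius $O(\rho)$. Choose $\zeta$ adapted to this ball, and apply the estimates of Caccioppoli and Moser to the zero extension of $w$. For some $K=K(n,M)$ this gives
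\[
\omega(Q')\lesssim\rho^{-2}\iint_{(y,s)\in KQ',\ 0<\delta<K\rho}w\lesssim\int_{KQ'}w^* .
\]
Hence $\omega\lesssim w^*\,dy\,ds$ on $Q$. Lemma \ref{Lloc}, \eqref{wbd} and H\"older's inequality now yield
\[
v(X_0,t)\lesssim\sum_r\gamma(d_r/r)\sum_{Q\in\mathcal Q_r}e^{-c|y_Q-x|/r}\Big(\fint_Qf^{q'}\Big)^{1/q'}.
\]

Let $F=\MM(f^{q'})^{1/q'}$. The inner sum is $O(F(x,t'))$ whenever $|t'-t|\le r^2$. Also $\gamma(d_r/r)\lesssim\gamma(h/r)+\gamma(m_r/r)$ and $\sum_r\gamma(h/r)\lesssim1$. Therefore
\[
N(v)(x,t)\lesssim F(x,t)+\sum_r\gamma(m_r/r)\inf_{|t'-t|\le r^2}F(x,t').
\]
Apply Lemma \ref{LC} for each fixed $x$, and then the maximal theorem.
\end{proof}

\subsection{Arbitrary monotone motion}\label{s53}

Now let $\Omega$ be any shrinking domain. Fix $T>0$, let $\bar t$ be the point of $[0,T]$ nearest to $t$, and put
\[
\phi_j(x,t)=\max\Big\{\frac1j+\fint_0^{1/j}\phi(x,\bar t+s)\,ds,\ \ 2M|x|-j\Big\}.
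\]
The second entry is the larger one for large $|x|$. So $\phi_j$ is globally Lipschitz, $2M$-Lipschitz in $x$ and nondecreasing in $t$. Moreover $\phi_j\ge\phi+1/j$ for $t\le T$, and $\phi_j\downarrow\phi$ for $0\le t\le T$. Below we consider only times $t\le T$. Let $v$ be an energy solution and $f=\Tr v$.

\emph{Maximum principle.} Suppose that $f$ is bounded. The subsolution $z=(\pm v-\|f\|_\infty)_+$ has trace zero. The cutoff $\chi=\min(1,(\lambda-\phi_j)_+/h)$ is nonincreasing in $t$. The energy inequality therefore gives $\sup_t\int z^2\chi^2dX\lesssim\iint z^2|\nabla\chi|^2$. In the limit $j\to\infty$ the right-hand side is at most a multiple of
\[
h^{-2}\iint_{0<\delta<h}z^2\le\iint_{0<\delta<h}|\partial_\lambda z|^2,
\]
which tends to $0$ with $h$. Hence $|v|\le\|f\|_\infty$. In particular an energy solution is determined by its trace.

\emph{Existence.} If $f\in C_c^\infty(\R^n\times(0,\infty))$, choose $F\in C_c^\infty(\R^{n+1}\times(0,\infty))$ with trace $f$. Lions' projection theorem \cite{Li} applies to $\LL+1$ on $\Omega\cap\{t>0\}$, with the restrictions of $C_c^\infty(\Omega)$ as test functions. It produces $e^{-t}(v-F)$ in their closure in $W$. Extension by zero to $t<0$ gives the energy solution.

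\emph{The estimate.} By Moser's estimate on backward cylinders, $v$ is bounded and continuous on $\{\lambda\ge\phi_j\}$. So it is represented there by the parabolic measure $\omega_j$ of that domain, and
\[
|v|\le\int|f|\,d\omega_j+\int e_j\,d\omega_j,\qquad e_j(x,t)=|v(x,\phi_j(x,t),t)-f(x,t)| .
\]
We have $e_j\to0$ almost everywhere and $e_j^2\lesssim\int|v\,\partial_\lambda v|\,d\lambda\in L^1$. Thus $e_j\to0$ in $L^2$. If $f$ is bounded, then $e_j\to0$ in $L^{p_1}$ for all $2\le p_1<\infty$.

So if $f$ is bounded, or if $q>2$, Proposition \ref{Pmax} shows that the maximal function of the second term tends to zero almost everywhere along a subsequence. The cones for $\phi_j$ increase to those for $\phi$. Proposition \ref{Pmax} and Fatou's lemma give $\|N(v)\|_p\lesssim\|f\|_p$ for $p>q'$. Letting $T\to\infty$ proves Theorem \ref{TD} and 3). \qed

\section{Carleson measure bound}\label{S6}

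\begin{lemma}\label{LC}
Let $\psi:\R\to\R$ be continuous and nondecreasing. Put $m_r(t)=\psi(t)-\psi(t-r^2)$ and $\gamma_r(t)=\gamma(m_r(t)/r)$. For lower semicontinuous $F\ge0$ let
\[
\mathcal TF(t)=\sum_{r\in2^{\mathbb Z}}\gamma_r(t)\inf_{|t'-t|\le r^2}F(t').
\]
Then $\|\mathcal TF\|_p\le C(p,\beta)\|F\|_p$ for $1<p<\infty$.
\end{lemma}

\begin{proof}
We first show that for every compact interval $I$ and $1\le P<\infty$,
\begin{equation}\label{pack}
\int_I\Big(\sum_{r^2\le|I|}\gamma_r\Big)^Pdt\le C(P,\beta)|I| .
\end{equation}
Sort the terms by the dyadic size $2^l$ of $m_r/r$. We have $\sum_l\gamma(2^l)<\infty$, and for each $l$ we may divide $\psi$ by $2^l$. So it suffices to consider the sets
\[
E_r=\{t\in I:r\le m_r(t)\le2r\},\qquad r^2\le|I|,
\]
and to show that the points lying in more than $k$ of them have measure $O(4^{-k}|I|)$. We may assume that $r$ runs through a finite geometric progression of ratio $4$.

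Let $\mu=d\psi$ and $U_r=\bigcup_{t\in E_r}[t-r^2,t]$. Finitely many of these intervals have the same union: cut $I$ into compact pieces of length at most $r^2$, and keep the extreme points of $E_r$ in each piece. Proceed from the largest $r$ to the smallest. At each step select a minimal subfamily that covers the part of $U_r$ not yet covered. By minimality, no point lies in three intervals selected at the same step. Let $\Sigma$ be the total length of all selected intervals.

The selected intervals that meet no earlier one have total length at most $4|I|$. Any other selected interval meets an earlier $J'$ without being contained in it, so it contains an endpoint of $J'$. The intervals attached in this way to a given $J'$ have total length at most $4|J'|\sum_{i\ge1}16^{-i}$. Thus $\Sigma\le4|I|+\frac4{15}\Sigma$, and $\Sigma\le6|I|$.

Let $\rho(s)=\max\{r:s\in U_r\}$, with $\rho=0$ off these sets. Each $s$ with $\rho(s)>0$ lies in a selected $J$ with $|J|^{1/2}\ge\rho(s)$. Also $\mu(J)\le2|J|^{1/2}$. Hence $\int\rho\,d\mu\le2\Sigma\le12|I|$.

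Let $E_r^k$ be the set of $t\in E_r$ that lie in some $E_{r'}$ with $r'\ge4^kr$. For such $t$ we have $\rho\ge4^kr$ on $[t-r^2,t]$. By Fubini's theorem,
\[
r|E_r^k|\le\int_{E_r^k}\mu([t-r^2,t])\,dt\le r^2\mu(\{\rho\ge4^kr\}).
\]
Therefore $\sum_r|E_r^k|\le2\cdot4^{-k}\int\rho\,d\mu\lesssim4^{-k}|I|$. This proves \eqref{pack}.

For $s>0$ let $b_s(t)$ be the sum of $\gamma_r(t)$ over those $r$ for which $[t-r^2,t+r^2]\subset\{F>s\}$. Applying \eqref{pack} to the components of this open set gives $\int b_s^{2p}\lesssim|\{F>s\}|$. So $H=\int_0^\infty b_s^{2p}s^{p-1}ds$ satisfies $\int H\lesssim\|F\|_p^p$. By H\"older's inequality in $s$,
\[
\mathcal TF=\int_0^Fb_s\,ds\lesssim F^{1/2}H^{1/(2p)} .
\]
Thus $\int(\mathcal TF)^p\lesssim\int F^{p/2}H^{1/2}\lesssim\|F\|_p^p$.
\end{proof}

\section{Completing the list: the bound 4)}\label{S7}

\subsection{A chain rule}

Suppose that $w$ is real, vanishes for $t<0$, and that $e^{-\eps t}w$ solves \eqref{weak} with datum $e^{-\eps t}g_0$ for one value of $\eps$. Since $H^{3/4}(\R)\subset C_0(\R)$, the value of $w$ at the exit time $T(X)$ is defined for almost every $X$.

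Let $\Phi\in C^2$ with $\Phi(0)=0$ and with $\Phi'$, $\Phi''$ bounded. Let $\chi\in W$ be bounded, uniformly Lipschitz in $t$, and of bounded support. Then
\begin{multline}\label{chain}
\int_{|T(X)|<\infty}(\Phi(w)\chi)(X,T(X))\,dX+\iint_\Omega\big(A\nabla\Phi(w)\cdot\nabla\chi-\Phi(w)\partial_t\chi\big)\\
+\iint_\Omega\Phi''(w)\chi\,A\nabla w\cdot\nabla w=\int g_0\Tr(\Phi'(w)\chi).
\end{multline}
If $\Phi'(0)=0$, one may also take $\chi=\chi(t)$ with compact support.

To see this, test \eqref{weak} with $e^{\eps t}\Phi'(w)\chi$. Only the time term needs comment. For $w_j=e^{\eps t}J_j(e^{-\eps t}w)$ it equals $\iint\chi\,\partial_t\Phi(w_j)$, and we integrate by parts on each interval $(-\infty,T(X))$. As $j\to\infty$, $e^{-\eps t}w_j$ converges in $\Dom D^{3/4}$, and so the exit values converge in $L^2$ on the support of $\chi$. The functions $e^{\eps t}\Phi'(w_j)\chi$ converge in $L^2$ and are bounded in $\Dom D^{1/4}$, so they converge weakly there. This proves \eqref{chain}.

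\subsection{The penalized obstacle problem}

Let $g$, $\alpha$ and $\eta$ be as in 4). We look for $w$ with Neumann datum $g-\mu$, where
\[
\mu=\alpha\min(f_+/\eta,1),\qquad f=\Tr w .
\]
By \eqref{trace}, $\|\Tr v\|_2\lesssim\eps^{-1/2}\|v\|_\V$. So for large $\eps$ this equation for $\mu$ defines a contraction in the norm $\|e^{-\eps t}\mu\|_2$, among functions that vanish for $t<0$. Let $\mu$ be the fixed point.

We use \eqref{chain} with $\chi=\chi(t)\ge0$ nonincreasing for $t>0$. First take $\Phi$ convex, zero on $[0,\infty)$ and positive elsewhere. The right-hand side is then nonpositive, so $w\ge0$. Next take $\Phi'(w)=1-e^{-kw}$ for $w\ge0$, and let $k\to\infty$ and $\chi\uparrow1$. Since $\mu=0$ where $f=0$, we get
\[
\|\mu\|_1+\int_{|T(X)|<\infty}w(X,T(X))\,dX\le\|g\|_1 .
\]
In particular $\mu\in L^2$, and $w$ is the solution with datum $g-\mu$. The second term is the heat removed by the moving boundary.

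Let $\nu$ be the sum of $(g+\mu)\,dx\,dt$ and the image of $w(X,T(X))\,dX$ under $X\mapsto(x,T(X))$. Its mass is at most $2\|g\|_1$. Therefore
\begin{equation}\label{bad}
|\{\MM\nu>\theta\alpha\}|\lesssim\|g\|_1/(\theta\alpha),\qquad0<\theta<1 .
\end{equation}

\subsection{Linear growth off the exceptional set}

Extend $w$ by zero off $\Omega$. Fix $(x,t)$, and put
\[
C_h=B((x,\phi(x,t)),h)\times(t-h^2,t+h^2),\qquad
\mathfrak m(h)=\Big(\fint_{C_h}w^{p_0}\Big)^{1/p_0},
\]
where $p_0=1+\frac1{2(n+2)}$.

\begin{lemma}\label{growth}
There is $\theta=\theta(n,\kappa,M)>0$ such that $\MM\nu(x,t)\le\theta\alpha$ implies $\mathfrak m(h)\lesssim\alpha h+\eta$ for all $h>0$.
\end{lemma}

\begin{proof}
We claim that for some $c>0$, and with $C$ independent of $\theta$,
\begin{equation}\label{rec}
\mathfrak m(h/2)\le C(\alpha h+\eta/\theta)+C\theta^c\,\mathfrak m(h).
\end{equation}
By \eqref{Eu}, $\mathfrak m(h)\to0$ as $h\to\infty$. So the lemma follows by choosing $C\theta^c\le1/4$ and iterating. Parabolic scaling reduces \eqref{rec} to $h=1$, and replaces $\alpha$ by $\alpha h$. Let $Q$ be the unit cube centered at $(x,t)$.

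\emph{Step 1: $w$ is large only on a small set.} Let $k=\alpha+\eta/\theta$. We show that
\begin{equation}\label{small}
|C_1\cap\{w>k\}|\lesssim\theta^{1/2}.
\end{equation}
Let $V$ be the fundamental solution of $\LL^*$ in $\R^{n+2}$ with pole $(x,\phi(x,t)-1,t+2)$. Since $\Omega$ is shrinking, the pole lies at parabolic distance $\gtrsim1$ from $\Omega$. By the Gaussian bounds there is $c_1\approx1$ such that
\[
\Psi(Y,s)=e^{s-t}(V(Y,s)-c_1)_+
\]
satisfies $\Psi\gtrsim1$ on $C_1$ and is supported in $C_K$, where $K\approx1$. In $\Omega$ we have $\LL^*\Psi\le-\Psi$, and both $\Psi$ and $\partial_s\Psi$ are bounded. Apply the Sobolev inequality in $\lambda$ to $\nabla V$, and then Caccioppoli's inequality to $V$ and $\partial_\lambda V$. This gives
\begin{equation}\label{psi}
\int\sup_{\lambda>\phi(y,s)}|\nabla\Psi(y,\lambda,s)|^2\,dy\,ds\lesssim1 .
\end{equation}

Put $z=1-e^{-w/k}$ and $I=\iint_\Omega(A\nabla z\cdot\nabla\Psi-z\,\partial_s\Psi)$. In \eqref{chain} we now have $\Phi''\le0$, $0\le\Phi'\le1/k$ and $z\le w/k$. Hence
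\[
I\ge-C\nu(KQ)/k\ge-C\theta .
\]
On the other hand, test $\LL^*\Psi\le-\Psi$ on each time slice with $z\min(\delta/\rho,1)$, and let $\rho\to0$. By \eqref{psi},
\[
I+\iint_\Omega z\Psi\le C\limsup_{\rho\to0}\frac1\rho\iint_{0<\delta<\rho}z|\nabla\Psi|\le C\|\Tr z\|_{L^2(KQ)} .
\]
Where $f\le\eta$ we have $\Tr z\le\theta$. Where $f>\eta$ we have $\mu=\alpha$, so this part of $KQ$ has measure $O(\theta)$. Thus $\iint z\Psi\lesssim\theta^{1/2}$, which proves \eqref{small}.

\emph{Step 2: higher integrability.} Let $p_1=1+\frac3{2(n+2)}$. We show that
\begin{equation}\label{high}
\|w\|_{L^{p_1}(C_{1/2})}\lesssim\mathfrak m(1)+\alpha .
\end{equation}
We use only that the datum of $w$ is at most $g$, and that $\int_Qg\lesssim\alpha$. So we may normalize $\mathfrak m(1)+\alpha=1$.

In \eqref{chain} take $\Phi'(0)=0$ and $\Phi''(w)=(1+w)^{-p_0}$ for $w\ge0$. Then $0\le\Phi'\lesssim1$ and $1+\Phi(w)\approx1+w$. Take $\chi=\zeta^2\vartheta(s)$, where $\zeta$ is a cutoff between $C_{3/4}$ and $C_1$, and $\vartheta$ is a nonincreasing approximation of $1_{s<\tau}$. The exit term is nonnegative, and
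\[
|A\nabla\Phi(w)\cdot\nabla\zeta^2|\le\tfrac12\Phi''(w)\zeta^2A\nabla w\cdot\nabla w+C(1+w)^{p_0}1_{C_1} .
\]
It follows that
\[
\operatorname*{ess\,sup}_\tau\int(\zeta^2w)(X,\tau)\,dX+\iint_{\Omega\cap C_{3/4}}|\nabla(1+w)^{1-p_0/2}|^2\lesssim1 .
\]
On each $\Omega_s$ apply the Sobolev inequality with exponent $2(n+2)/n$ to a cutoff of $(1+w)^{1-p_0/2}$. Since $p_1=2-p_0+\frac2{n+2}$, H\"older's inequality and integration in $s$ give \eqref{high}.

Finally, \eqref{small}, \eqref{high} and H\"older's inequality give
\[
\mathfrak m(1/2)\le k+C\theta^{c}(\mathfrak m(1)+\alpha),\qquad c=\tfrac12\big(\tfrac1{p_0}-\tfrac1{p_1}\big).
\]
This is \eqref{rec}.
\end{proof}

Now let $\MM\nu(x,t)\le\theta\alpha$, $Y\in\Gamma(x,t)$ and $h=\delta(Y,t)\ge\eta/\alpha$. The cylinder $B(Y,3c_0h)\times(t-h^2,t]$ lies in $\Omega\cap C_{Kh}$ for some $K\approx1$. Lemma \ref{growth}, Moser's estimate and \eqref{dt} give $w+h^2|\partial_tw|\lesssim\alpha h$ on $B(Y,2c_0h)\times\{t\}$. By \eqref{cacc}, $\Nt_{\eta/\alpha}(\nabla w)\lesssim\alpha$ at almost every such $(x,t)$. Together with \eqref{bad}, this proves 4) and completes the proof of Theorem \ref{TN}. \qed

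\section{The direction of the motion matters}

\begin{proposition}\label{sharp}
{\rm(i)} Let $\phi$ be Lipschitz in $(x,t)$ and let $1<p<\infty$. Suppose that the estimate of Theorem \ref{TD} holds for $\partial_t-a\Delta$, with a constant independent of $a>0$. Then $\phi$ is nondecreasing in $t$ for $t>0$.

{\rm(ii)} For the heat equation above $\phi=-t$, the estimate $\|\Nt(\nabla u)\|_2\lesssim\|g\|_2$ fails.
\end{proposition}

\begin{proof}
Let $v_a$ solve $\partial_tv=a\Delta v$ with Dirichlet datum $f\in C_c^\infty$. Then $v_a(X,t)$ is the expected value of $f$ at the exit point of $s\mapsto(X+\sqrt{2a}B_s,t-s)$, where $B$ is Brownian motion.

(i) Suppose that $\phi(x_0,t_1)>\lambda_0>\phi(x_0,t_2)$ with $0<t_1<t_2$. The local maximum values of $\phi(x_0,\cdot)$ form a countable set, and we choose $\lambda_0$ outside it. Let $X_0=(x_0,\lambda_0)$, and let $t_0$ be the last time before $t_2$ at which $\phi(x_0,t_0)=\lambda_0$.

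Then $X_0\in\Omega_t$ for $t_0<t\le t_2$, while $X_0\notin\overline{\Omega_s}$ for some $s<t_0$ arbitrarily close to $t_0$. Hence $v_a(X_0,t)\to f(x_0,t_0)$ as $a\to0$, for $t_0<t<t_2$. The set of $(x,t)$ with $t_0<t<t_2$ and $X_0\in\Gamma(x,t)$ has positive measure. Fatou's lemma gives $|f(x_0,t_0)|\le C\|f\|_p$ for all $f$, which is impossible.

(ii) The dilation $(X,t)\mapsto(aX,at)$ preserves this domain. So the estimate would hold for $\partial_t-a\Delta$ uniformly in $a$. Let $u_a$ have Neumann datum $0\ne g\in C_c^\infty$. Then $-\partial_\lambda u_a$ has Dirichlet datum $g$, and it tends to $g(x,-\lambda)$ as $a\to0$. For large $t$ and $|x|<t/2$ this gives $\liminf_{a\to0}\Nt(\nabla u_a)^2(x,t)\gtrsim t^{-n-1}$. The last function is not integrable on that region, which contradicts Fatou's lemma.
\end{proof}

\end{document}
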